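\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\sU}{\mathscr U}
\newcommand{\sG}{\mathscr G}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\be}{\boldsymbol e}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
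\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\begin{center}
{\Large\bf Local and global intertwiners beyond the preservance\\[6pt]
of charges: a logarithmic threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small\noindent{\bf Abstract.}
D'Antoni, Morsella and Verch proved that local and global intertwiners between DHR sectors agree if the local field algebras are factors and every charge is preserved in some scaling limit. Preservance means, roughly, that the charge can be created in a region of size $\la$ with energy of order $\la^{-1}$. We determine how far this hypothesis can be relaxed in three or more spacetime dimensions. The equivalence holds for every double cone as soon as a generating family of charges can be created, along some sequence of scales, with energy $\varkappa\,\la^{-1}\log\la^{-1}$, where $\varkappa$ is below an absolute constant. This order of growth is optimal. We construct a Haag dual theory whose complete field net consists of factors, whose only non-trivial charge requires energy $O(\la^{-1}\log\la^{-1})$, and in which the equivalence fails.}

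\section{Introduction}

A superselection charge of Doplicher--Haag--Roberts (DHR) type is described by an endomorphism of the observable algebra acting trivially in the causal complement of a double cone $O$. Two such endomorphisms can be compared on the whole algebra, or only on the algebra of $O$. This leads to two notions of intertwiner, global and local. When they agree, charges can be distinguished by measurements in the very region in which they are localized.

Roberts \cite{Ro} studied this equivalence for dilation covariant theories. It is also known for conformal nets on the circle \cite{GL} and for wedge regions \cite{GLRV}. For double cones in a theory without dilation symmetry, the general result is due to D'Antoni, Morsella and Verch \cite[Cor.~6.2]{DMV}. Having extended the scaling algebras of \cite{BV} to charged fields, they proved the equivalence under two hypotheses: the local field algebras are factors, and each charge is preserved in some scaling limit. D'Antoni and Morsella \cite{DM} later verified the equivalence for multiplets of free scalar fields, and gave models in which some sectors are not preserved. We know of no weaker general criterion for double cones.

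One would most like to drop the second hypothesis altogether. In the present work we show that this is impossible, and we find the order of growth at which the equivalence breaks down. Let $E(\la)$ be the least mean energy with which a given charge can be created in a double cone of radius $\la$. Our first result, Thm.~\ref{main}, replaces preservance by the condition
\begin{equation}\label{cond}
 \liminf_{\la\to0}\frac{\la E(\la)}{\log\la^{-1}}<\varkappa_0 ,
\end{equation}
where $\varkappa_0>0$ is an absolute constant. In fact a weaker condition suffices, one which every preserved charge satisfies, and it is needed only for a generating family of charges. The result applies to theories in which no non-trivial charge is preserved (Prop.~\ref{strict}). Our second result, Thm.~\ref{counter}, is a theory with factorial local field algebras in which the left hand side of \eqref{cond} is finite and the equivalence fails. As in \cite[Sec.~6]{DMV}, only translation covariance is required throughout.

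From \cite{Ro,DMV} we take the idea of pairing a charged operator just inside the boundary of $O$ with a probe just outside. There a single pair is used, and its vacuum correlation has to survive the scaling limit. We let the correlation tend to zero like a small power of $\la$ and compensate by averaging over about $\la^{-1}$ pairs placed along the boundary. The counterexample makes heavier and heavier fields available at smaller and smaller scales, in the spirit of the models of Lutz used in \cite{DM}. The main work is to reconcile this with Haag duality while forcing the field algebra of one double cone to be of type~I.

In Sec.~2 we fix the setting and define the exponent that replaces preservance. Sec.~3 contains two estimates on vacuum correlations, from which the equivalence is derived in Sec.~4. In Sec.~5 we develop a method for constructing Haag dual nets of Dirac fields, and in Sec.~6 we apply it. Some concluding remarks follow. Two technical lemmas on projections are proved in the Appendix.

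\section{Quantum Field Systems and the Energy of Localized Charges}

{\it Notation.} Spacetime is $\bR^n$ with $n=s+1\ge3$, points $x=(x^0,\bx)$, standard basis $e_0,\dots,e_s$ and forward cone $V_+$. We write $O(a,b)=(a+V_+)\cap(b-V_+)$ for the double cone with tips $a,b$. The double cone $O_r=O(-re_0,re_0)$ has as its base the open ball $B_r\subset\bR^s$. We write $O\perp\hat O$ if the closures of $O$ and $\hat O$ are spacelike separated.

\medskip
We work with a quantum field system with gauge symmetry (QFSGS), as in \cite{DR} and \cite[Def.~4.1]{DMV}. It consists of an irreducible net of von Neumann algebras $\cF(O)$, translations $\sU(x)$ obeying the spectrum condition, and a compact gauge group $G$. The vacuum vector $\Om$ is invariant under both groups. We denote the adjoint actions by $\alpha_x$ and $\beta_g$, the Hamiltonian by $H$, and the vacuum state by $\omega$. A central element of $G$ divides the fields into even and odd ones, and these obey normal commutation relations. The observables $\cA(O)=\cF(O)^G$ satisfy Haag duality in their vacuum representation. Their covariant DHR sectors of finite statistics correspond bijectively to the classes of irreducible unitary representations $v$ of $G$.

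A {\em tensor of type $v$} is a tuple $F_1,\dots,F_d$ with $\beta_g(F_i)=\sum_jF_jv_{ji}(g)$. Its members are all even or all odd. A {\em multiplet} is a tensor $\psi_1,\dots,\psi_d$ with $\psi_i^*\psi_j=\delta_{ij}1$ and $\sum_j\psi_j\psi_j^*=1$. Each $\cF(O)$ contains multiplets of every type, and is generated by them and $\cA(O)$. Every representer $\rho$ of a sector that is localized in $O$ has the form $\rho(A)=\sum_j\psi_jA\psi_j^*$ with a multiplet in $\cF(O)$.

We use two standard consequences of these assumptions.
\begin{itemize}
\item[(F1)] For each $O$, the vectors $Y\Om$ with $Y\in\cF(\hat O)$ and $\hat O\perp O$ are total (Reeh--Schlieder). Hence $\Om$ is separating for $\cF(O)$.
\item[(F2)] $\ker H=\bC\Om$.
\end{itemize}

For $\rho,\rho'$ localized in $O$, the space $\cI(\rho,\rho')$ of {\bf global intertwiners} consists of the observables $T$ with $T\rho(A)=\rho'(A)T$ for all observables $A$. By duality it lies in $\cA(O)$. The space $\cI(\rho,\rho')_O$ of {\bf local intertwiners} consists of the $T\in\cA(O)$ satisfying this relation for $A\in\cA(O)$.\footnote{The requirement $T\in\cA(O)$ is not stated in \cite{DMV} but is necessary. Without it, every observable spacelike to $O$ would be a local self-intertwiner of the identity.}

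\begin{Definition}{\rm
For an irreducible representation $v$ of $G$ and $\la>0$, let
\[
 E_v(\la)=\inf\|H^{1/2}\psi_1\Om\|^2,\qquad
 w_v(\la)=\sup\|e^{-\la H}F_1\Om\| .
\]
The infimum is taken over the multiplets of type $v$ in $\cF(O_\la)$, and the supremum over the tensors of type $v$ in $\cF(O_\la)$ with all $\|F_j\|\le1$. The {\em damping exponent} of the charge is
\[
 \varkappa_v=\liminf_{\la\to0}\frac{\log w_v(\la)}{\log\la}\in[0,\infty].
\]}
\end{Definition}

Thus $w_v(\la)$ measures the size, in the sector $v$, of the map $F\mapsto e^{-\la H}F\Om$ of Buchholz and Wichmann \cite{BW}.

\begin{Lemma}\label{compare}
{\rm(i)} $\varkappa_v\le\liminf_{\la\to0}\la E_v(\la)/\log\la^{-1}$.\\
{\rm(ii)} If the charge $v$ is preserved in some scaling limit state in the sense of {\rm\cite[Def.~5.4]{DMV}}, then $\limsup_{\la\to0}w_v(\la)>0$, and so $\varkappa_v=0$.
\end{Lemma}
\begin{proof}
(i) Since $\psi_1\Om$ is a unit vector, Jensen's inequality gives $w_v(\la)\ge e^{-\la E_v(\la)}$.

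(ii) Preservance provides multiplets $\psi_j(\la)\in\cF(O_\la)$ and a family $\underline F_\la$ with two properties. First, $\sup_\la\|\alpha_{\la x}(\underline F_\la)-\underline F_\la\|\to0$ as $x\to0$. Second, $\|(\psi_1(\la)-\underline F_\la)\Om\|\le1/4$ for a set of $\la$ accumulating at $0$. Hence there is $\tau>0$ such that, for these $\la$ and $0\le t\le\tau$, the vector $\Phi=\psi_1(\la)\Om$ satisfies $\|(e^{it\la H}-1)\Phi\|\le3/4$. This means $\ip{\Phi}{\cos(t\la H)\Phi}\ge23/32$. Averaging over $t\in[0,\tau]$ shows that $\Phi$ has spectral weight at least $7/32$ on $\{\la H\le2/\tau\}$. So $w_v(\la)\ge(7/32)^{1/2}e^{-2/\tau}$.
\end{proof}

\section{Two Estimates on Vacuum Correlations}

The first estimate is a quantitative form of the Reeh--Schlieder argument.

\begin{Lemma}\label{lower}
There is an absolute constant $\theta>0$ with the following property. For every vector $\Phi$ with $\|\Phi\|\le1$ and every $\la>0$, there is $a=a^0e_0+a^1e_1$ with $|a^0|\le\la$ and $7\la\le a^1\le8\la$ such that
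\[
 |\ip{\Phi}{\sU(a)\Phi}|\ge\|e^{-\la H}\Phi\|^{2/\theta}.
\]
\end{Lemma}
\begin{proof}
Let $W(z^0,z^1)=\ip{\Phi}{\sU(\la z^0e_0+\la z^1e_1)\Phi}$. By the spectrum condition, $W$ extends analytically to $\operatorname{Im}z^0>|\operatorname{Im}z^1|$. It is continuous up to the boundary and bounded by $1$. Let $\eta$ be the maximum of $|W|$ on $[-1,1]\times[7,8]$.

We apply the two-constants theorem twice. In the variable $z^0$ it gives $|W(2i,z^1)|\le\eta^{\theta_1}$ for $z^1\in[7,8]$, where $\theta_1$ is the harmonic measure of $[-1,1]$ at $2i$ in the upper half plane. In the variable $z^1$ it then gives $|W(2i,0)|\le\eta^{\theta_1\theta_2}$, where $\theta_2$ is the harmonic measure of the slit at $0$ in the domain $\{|\operatorname{Im}z^1|<2\}\setminus[7,8]$. Since $W(2i,0)=\|e^{-\la H}\Phi\|^2$, we may take $\theta=\theta_1\theta_2$.
\end{proof}

The second estimate is a law of large numbers which is uniform in the scale. It is related to the cluster bound of \cite{AHR} and to the harmonic analysis of local operators in \cite{Bu}. We give a direct proof.

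\begin{Lemma}\label{lln}
Let $C\in\cF(O_{10\la})$ be even with $\|C\|\le1$. Let $\Xi$ be a set of $N$ points such that $|\bx-\by|-|x^0-y^0|\ge22\la$ for distinct $x,y\in\Xi$, and put
\[
 M(C)=\frac1{N\la}\sum_{x\in\Xi}\int_0^\la\alpha_{x+te_0}(C)\,dt .
\]
Then $\|(M(C)-\omega(C))\Om\|\le c\,N^{-1/4}$, where $c$ depends only on $n$.
\end{Lemma}
\begin{proof}
We may assume $C=C^*$. Let $S=\sum_{x\in\Xi}\alpha_x(C)$. For $0\le t\le\la$ only the $N$ diagonal terms contribute to $[S,\alpha_{te_0}(S)]$. Taking the vacuum expectation gives $|\ip{S\Om}{\sin(tH)S\Om}|\le N$, and integration over $t$ gives
\[
 \ip{S\Om}{H^{-1}(1-\cos\la H)S\Om}\le N\la .
\]
Let $\mu$ be the energy-momentum spectral measure in the vector $\la^{-1}\int_0^\la e^{itH}C\Om\,dt$. Since $|\la^{-1}\int_0^\la e^{itE}dt|^2=2(1-\cos\la E)/(\la E)^2$, the last inequality reads
\begin{equation}\label{energy}
 \int p^0\Big|\sum_{x\in\Xi}e^{ip\cdot x}\Big|^2d\mu(p)\le\frac{2N}{\la}.
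\end{equation}
The measure $\mu$ does not depend on $\Xi$. We first apply \eqref{energy} to the grid $22\la\{0,\dots,L-1\}^s$ at time zero. For $p^0\le\eps_L:=(22\sqrt s\,L\la)^{-1}$ all phases satisfy $|p\cdot x|\le1$, so the sum has modulus at least $L^s/2$. Therefore
\[
 \mu(\eps_{2L}<p^0\le\eps_L)\le\frac{8}{\la L^s\eps_{2L}}\le\frac{c_1}{L},
\]
because $s\ge2$. Summing over $L,2L,4L,\dots$ yields $\mu(0<p^0\le\eps_L)\le2c_1/L$. We now return to the given set $\Xi$. By (F2) and \eqref{energy},
\[
 \|(M(C)-\omega(C))\Om\|^2
 =\int_{p^0>0}\Big|\frac1N\sum_{x\in\Xi}e^{ip\cdot x}\Big|^2d\mu(p)
 \le\frac{2c_1}{L}+\frac{44\sqrt s\,L}{N}.
\]
Take $L=\lceil\sqrt N\,\rceil$.
\end{proof}

\section{Equivalence of Local and Global Intertwiners}

We set $\varkappa_0=\theta/8$, with $\theta$ from Lemma~\ref{lower}. The following proposition takes the place of \cite[Lemma~6.1]{DMV}.

\begin{Proposition}\label{commute}
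Let $\varkappa_v<\varkappa_0$, let $O$ be any double cone, and let $\psi_1,\dots,\psi_d$ be a multiplet of type $v$ in $\cF(O)$. If $X\in\cA(O)'\cap\cF(O)$ is even or odd, then
\[
 X\psi_i=\sigma\,\psi_iX,
\]
where $\sigma=-1$ if both $X$ and the $\psi_i$ are odd, and $\sigma=1$ otherwise.
\end{Proposition}
\begin{proof}
We begin with the geometry. After a translation and a rotation of the spatial coordinates, $O=O(-y,y)$ with $y=y^0e_0+y^1e_1$. Put $r=\sqrt{y\cdot y}$, $z_0=y^1e_0+y^0e_1$ and
\[
 z_\phi=z_0\cos\phi+re_2\sin\phi .
\]
The functions $f_\pm(x)=(y\mp x)\cdot(y\mp x)$ vanish on this curve. Near $z_0$ they are both positive exactly in $O$, and both negative exactly in the spacelike complement of $\overline O$. Their differentials at $z_0$ are positive multiples of $-x^1-x^0$ and $x^0-x^1$. By continuity there are $\phi_0,\la_0>0$ such that, for $|\phi|\le\phi_0$, $\la\le\la_0$ and $x\in\overline{O_{20}}$,
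\begin{equation}\label{sides}
\begin{aligned}
 &z_\phi+\la x\in O&&\text{if }x^1+|x^0|\le-1,\\
 &z_\phi+\la x\text{ is spacelike to }\overline O&&\text{if }x^1-|x^0|\ge1 .
\end{aligned}
\end{equation}
The tangent of the curve at $z_0$ is $re_2$. So for small $\la$ we can select $N\ge c_O/\la$ points $z_\phi-3\la e_1$ with $|\phi|\le\phi_0$ which form a set $\Xi$ as in Lemma~\ref{lln}. Here $c_O>0$ depends only on $O$.

Choose $\varkappa$ with $\varkappa_v<\varkappa<\varkappa_0$. Along a sequence $\la\to0$ there are tensors $F_j\in\cF(O_\la)$ of type $v$ with $\|F_j\|\le1$ and $\|e^{-\la H}F_1\Om\|\ge\la^\varkappa$. Lemma~\ref{lower} provides $a$ such that $W=\ip{\sU(a)F_1\Om}{F_1\Om}$ satisfies $|W|\ge\la^{2\varkappa/\theta}$. Fix an index $l$, and set
\[
 C_j=\alpha_a(F_l^*)F_j,\qquad S_j=W^{-1}M(C_j).
\]
The $C_j$ are even and lie in $\cF(O_{10\la})$. By Schur's lemma, $\omega(C_j)=\delta_{jl}W$. Lemma~\ref{lln}, applied to $C_j$ and $C_j^*$, gives
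\begin{equation}\label{limit}
 \|(S_j-\delta_{jl})\Om\|+\|(S_j^*-\delta_{jl})\Om\|
 =O(\la^{1/4-2\varkappa/\theta})\longrightarrow0 .
\end{equation}

Let $x\in\Xi+[0,\la]e_0$. By \eqref{sides}, $\alpha_x(F_j)$ lies in $\cF(O)$, while $\alpha_{x+a}(F_l^*)$ is localized spacelike to $O$. The operator $\sum_j\alpha_x(F_j)\psi_j^*$ is gauge invariant, so it lies in $\cA(O)$ and commutes with $X$. Multiplying this commutation relation by $\psi_i$ on the right, we get
\[
 X\alpha_x(F_i)=\sum_j\alpha_x(F_j)\,\psi_j^*X\psi_i .
\]
We multiply by $\alpha_{x+a}(F_l^*)$ on the left, use the normal commutation relations, and average over $x$. The result is
\[
 \sigma XS_i=\sum_jS_j\,\psi_j^*X\psi_i .
\]
Let $\tilde O$ be a fixed double cone containing $O$ and the localization regions of all the $S_j$. If $Y$ is localized in some $\hat O\perp\tilde O$, it commutes with the even operators $S_j^*$, so
\[
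 \sigma\ip{Y\Om}{XS_i\Om}=\sum_j\ip{YS_j^*\Om}{\psi_j^*X\psi_i\Om}.
\]
By \eqref{limit} this becomes $\sigma\delta_{il}\ip{Y\Om}{X\Om}=\ip{Y\Om}{\psi_l^*X\psi_i\Om}$ in the limit. Now (F1) gives $\psi_l^*X\psi_i=\sigma\delta_{il}X$. Multiply by $\psi_l$ on the left and sum over $l$.
\end{proof}

\begin{Theorem}\label{main}
Let a QFSGS in spacetime dimension $n\ge3$ be given. Suppose that the irreducible representations $v$ with $\varkappa_v<\varkappa_0$ separate the points of $G$. Then, for every double cone $O$,
\[
 \cA(O)'\cap\cF(O)=\cF(O)'\cap\cF(O).
\]
If $\cF(O)$ is a factor, then $\cI(\rho,\rho')_O=\cI(\rho,\rho')$ for all representers $\rho,\rho'$ of sectors that are localized in $O$.
\end{Theorem}
\begin{proof}
The relative commutant is spanned by its even and odd elements. Let $\mathcal M\subset\cF(O)$ be the graded von Neumann algebra of operators which commute with these elements in the graded sense. It contains $\cA(O)$. Let $\Sigma$ be the set of types whose multiplets in $\cF(O)$ lie in $\mathcal M$. It suffices to check this for one multiplet of each type, since two multiplets of the same type differ by a unitary in $\cA(O)$. By Prop.~\ref{commute}, $\Sigma$ separates the points of $G$.

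The set $\Sigma$ is closed under conjugation. Indeed, if $\psi$ and $\bar\psi$ are multiplets of types $v$ and $\bar v$, then $R=\sum_i\psi_i\bar\psi_i$ lies in $\cA(O)$ and $\bar\psi_j=\psi_j^*R$.

It is also closed under taking irreducible components $v''$ of tensor products $v\otimes v'$. Suitable linear combinations $F_l$ of the products $\psi_i\psi'_j$ form a tensor of type $v''$ with $F_l^*F_{l'}=\delta_{ll'}1$. For a multiplet $\psi''$ of that type, $A=\sum_l\psi_l''F_l^*$ lies in $\cA(O)$ and $\psi''_l=AF_l$.

By the Stone--Weierstrass theorem and Schur orthogonality, $\Sigma$ contains all types, so $\mathcal M=\cF(O)$. An odd element $X$ of the relative commutant therefore satisfies $XX^*=-X^*X$ and vanishes. An even element is central in $\cF(O)$. This proves the first claim.

Now let $\cF(O)$ be a factor, and let $\rho,\rho'$ be implemented by multiplets $\psi,\psi'$ in $\cF(O)$. If $T\in\cI(\rho,\rho')_O$, then each $\psi_j'^*T\psi_i$ lies in $\cA(O)'\cap\cF(O)$ and is thus a scalar $t_{ji}$. Hence $T=\sum_{i,j}t_{ji}\psi_j'\psi_i^*$, and this operator intertwines $\rho$ and $\rho'$ on all observables.
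\end{proof}

\noindent{\it Remark.} By Lemma~\ref{compare}, the hypothesis of the theorem holds if a separating family of charges satisfies \eqref{cond}. It also holds if every charge is preserved in some scaling limit. So for $n\ge3$ the theorem contains \cite[Cor.~6.2]{DMV}.

\section{Haag Dual Nets of Dirac Fields}

Let $\gamma_0,\dots,\gamma_s$ be anticommuting hermitian matrices of square $1$ which generate a full matrix algebra $\mathbb M$. For $m>0$ let $\fh_m=L^2(\bR^s,\mathbb M)$. The Dirac Hamiltonian $h$ and the translations $u(x)$ act on $\fh_m$ by left multiplication in momentum space:
\[
 h(\bp)=m\gamma_0+\sum_{a=1}^sp_a\gamma_a,\qquad
 u(x)=e^{i(x^0h(\bp)-\bx\cdot\bp)} .
\]
By a {\em Dirac space} we mean a countable direct sum $\fk$ of such spaces, called its components, with masses bounded below by some $m_0>0$. We write $P_\pm$ for the projections onto the positive and negative spectral subspaces of $h$. Supports refer to position space. Since the speed of propagation is $1$, we have for $f,f'\in\fh_m$ of compact support
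\begin{equation}\label{speed}
 \ip{f}{u(x)f'}=0\quad\text{if }|\by-\by'-\bx|>|x^0|\text{ for all }\by\in\supp f,\ \by'\in\supp f'.
\end{equation}

\begin{Definition}{\rm
A {\em self-dual net} on $\fk$ is a family of closed subspaces $K(O)$, with projections $Q(O)$, whose union is total in $\fk$ and which satisfy
\[
 u(x)K(O)=K(O+x),\qquad K(O)=\bigcap_{\hat O\perp O}K(\hat O)^\perp .
\]}
\end{Definition}

Such a net is isotonous. Subspaces of spacelike separated double cones are orthogonal even if the double cones touch, as one sees by moving them apart by arbitrarily small translations. A direct sum of self-dual nets is self-dual.

Let $\Psi(f)$, $f\in\fk$, be the Dirac field in the Fock representation determined by $P_+$, and put $\cF(O)=\{\Psi(f),\Psi(f)^*:f\in K(O)\}''$. The group $\mathbb Z_2$ acts by $\Psi\mapsto-\Psi$, and $\cH_\pm$ are the even and odd parts of Fock space. We need the following published results.
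\begin{itemize}
\item[(R1)] Twisted duality \cite{Fo,BJL} implies that an even operator which commutes with $\Psi(f)$ and $\Psi(f)^*$ for all $f\in K(O)^\perp$ lies in $\cF(O)$.
\item[(R2)] A gauge invariant quasi-free state of the CAR algebra, with covariance $0\le A\le1$, is a factor state. Two such states are quasi-equivalent if and only if $A^{1/2}-B^{1/2}$ and $(1-A)^{1/2}-(1-B)^{1/2}$ are Hilbert--Schmidt \cite{PS}. In particular the state is of type~I if $\operatorname{Tr}A(1-A)<\infty$, as one sees by taking for $B$ the spectral projection of $A$ for $(1/2,1]$, which defines a pure state.
\end{itemize}

\begin{Proposition}\label{quant}
Let $K$ be a self-dual net with $K(O)\ne0$ for all $O$. Then $\cF$ is a QFSGS with gauge group $\mathbb Z_2$, and all $\cF(O)$ are factors. If $[Q(O),P_+]$ is Hilbert--Schmidt, then $\cF(O)$ is of type~I.
\end{Proposition}
\begin{proof}
Covariance, the spectrum condition and the normal commutation relations are clear. The quasilocal field algebra contains the CAR algebra over $\fk$. Hence it is irreducible, and its even part acts irreducibly and inequivalently on $\cH_+$ and $\cH_-$. For a unit vector $f\in K(O)$, the operator $b=\Psi(f)+\Psi(f)^*$ is an odd selfadjoint unitary, so it is a multiplet with $d=1$. Such operators generate $\cF(O)$. The automorphism $\operatorname{Ad}b$ of the observables is localized in $O$ and is equivalent to their representation on $\cH_-$. This representation is therefore a covariant DHR sector of finite statistics. It remains to check Haag duality, the absence of other sectors, and the statements on factors.

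{\it Haag duality.} We follow the argument of \cite{DHR}. Let $b,b'$ be unitaries as above, each localized in a double cone $\perp O$. The causal complement of $O$ is connected, so these two double cones are joined by a chain of overlapping double cones $\perp O$. Choose unitaries $b_1,\dots,b_r$ of the same kind in the overlaps. Then $bb'=(bb_1)(b_1b_2)\cdots(b_rb')$ is a product of observables, each localized in a double cone $\perp O$. Suppose that an operator $T$ on $\cH_+$ commutes with all such observables. Then $T\oplus bTb$ on $\cH_+\oplus\cH_-$ commutes with $b$ and with every $bb'$, hence with every $b'$. By self-duality and (R1) it lies in $\cA(O)$.

{\it No other sectors.} Let $\pi$ be an irreducible covariant DHR representation with positive energy. It is locally normal. Let $a_i$ be the annihilation operators for an orthonormal basis of one-particle states, and let $N_i=a_i^*a_i$. The observables $a_ia_j$ lower the energy by at least $2m_0$. Hence the $\pi(a_ia_j)$ annihilate any vector $\Phi\neq0$ with spectral support within $m_0$ of the bottom of the energy spectrum. It follows that $\pi(N_iN_j)\Phi=0$ for $i\ne j$. So either all $\pi(N_i)\Phi$ vanish, or some $\pi(N_i)\Phi$ is a non-zero vector with occupation numbers $\delta_{ij}$. Sharp occupation numbers determine a state of the even CAR algebra. Thus $\pi$ has a vector state which agrees on that algebra with the state of $\Om$ or of $a_i^*\Om$. By local normality the two states agree on all observables. So $\pi$ is equivalent to the representation on $\cH_+$ or to that on $\cH_-$.

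{\it Factors.} Since $\Om$ is separating for $\cF(O)$, this algebra is isomorphic to the one generated by the quasi-free state over $K(O)$ with covariance $A=QP_-Q$, where $Q=Q(O)$. We have $\operatorname{Tr}A(1-A)=\|(1-Q)P_+Q\|_2^2$. Now apply (R2).
\end{proof}

We turn to the construction of self-dual nets. A set $\sG$ of pairs $(f,O)$ with $f\in\fk$ is called {\em local} if it is invariant under $(f,O)\mapsto(u(x)f,O+x)$ and if $\ip{f}{f'}=0$ whenever $(f,O),(f',\hat O)\in\sG$ and $O\perp\hat O$. We write $\sG^\perp(O)$ for the space of vectors orthogonal to all $f'$ with $(f',\hat O)\in\sG$ and $\hat O\perp O$.

\begin{Lemma}\label{zorn}
Let $\sG$ be local. Suppose that, for every $O$, all vectors of $\sG^\perp(O)$ are supported in a common ball. Then there is a self-dual net $K$ such that $K(O)\subset\sG^\perp(O)$ for all $O$, and $f\in K(O)$ for all $(f,O)\in\sG$.
\end{Lemma}
\begin{proof}
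By Zorn's lemma, $\sG$ is contained in a maximal local set $\mathscr M$. Put $K(O)=\mathscr M^\perp(O)$. Let $O=O(a,b)$ and $\hat O=O(\hat a,\hat b)$ with $O\perp\hat O$, and let $f\in K(O)$. We claim that $f$ is orthogonal to $K(\hat O)$.

The relation $O\perp\hat O$ means that neither $b-\hat a$ nor $\hat b-a$ lies in $\overline{V_+}$. So there are future null vectors $\ell_1,\ell_2$ with $\ell_1\cdot(b-\hat a)<0$ and $\ell_2\cdot(\hat b-a)<0$. They are not parallel, because $(b-\hat a)+(\hat b-a)\in V_+$. For $T>0$ the double cone $\tilde O=O(a-T\ell_2,b+T\ell_1)$ contains $O$ and still satisfies $\tilde O\perp\hat O$. Since $\ell_1+\ell_2$ is timelike, for large $T$ it contains a translate of a double cone $O_R$ with $\supp f\subset B_R$. By \eqref{speed}, $\ip{f}{u(x)f}=0$ whenever $\tilde O\perp\tilde O+x$. Hence $\mathscr M$ remains local if we adjoin the translates of $(f,\tilde O)$. By maximality $(f,\tilde O)\in\mathscr M$, and the claim follows.

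Thus the pairs $(f,O)$ with $f\in K(O)$ form a local set containing $\mathscr M$. This set equals $\mathscr M$, which gives the duality relation. A vector orthogonal to all $K(O)$ lies in all $K(O_1+x)$. It is then supported in every spatial translate of a fixed ball, so it vanishes.
\end{proof}

The next lemma produces nets with prescribed vectors, together with a test that gives upper bounds for the $K(O_R)$. Fix $0<\delta<1/10$. Since $s\ge2$, we can choose a finite set $D$ of unit vectors in $\bR^s$ such that
\begin{equation}\label{D}
 D\cap(-D)=\emptyset,\qquad \max_{\nu\in D}\nu\cdot\by\ge(1-\delta)|\by|\quad\text{for all }\by\in\bR^s .
\end{equation}

\begin{Lemma}\label{test}
Let a family of pairs $(f',O_{R'})$ with $R'\le1$ and $\supp f'\subset\overline{B_{R'}}$ be given. We call them {\em seeds}. There is a self-dual net $K$ with the following properties.
\begin{itemize}
\item[\rm(i)] $f'\in K(O_{R'})$ for every seed.
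\item[\rm(ii)] The vectors of $K(O_R)$ are supported in $\overline{B_{2R}}$.
\item[\rm(iii)] Let $\nu\in D$, $\nu\cdot\bc>R$ and $\eps>0$, and let $f\in\fk$ be supported within distance $10$ of $\bc$. Suppose that for each seed, either $f$ is orthogonal to all translates of $f'$, or
\begin{equation}\label{margin}
 \nu\cdot(\by'-\by+\bc)\le R'-\eps
\end{equation}
whenever $\by$ and $\by'$ lie in the supports of the same component of $f$ and $f'$, respectively. Then $f$ is orthogonal to $K(O_R)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $O[\bc,\nu,T]$ be the double cone over the ball with centre $\bc+T\nu$ and radius $T$ at time zero. For $\nu,\nu'\in D$ we have
\[
 T+T'-|T\nu-T'\nu'|\ge\tfrac12(1+\nu\cdot\nu')\min(T,T').
\]
By \eqref{D} there is $T_0$ such that this is at least $20$ for all $T,T'\ge T_0$. Call $(f,O[\bc,\nu,T])$ a {\em probe} if $\nu\in D$, $T\ge T_0$, the vector $f$ is supported within distance $10$ of $\bc$, and $\ip{f}{u(x)f'}=0$ for each seed and each $x$ with $O_{R'}+x\perp O[\bc,\nu,T]$. Let $\sG$ consist of all translates of seeds and probes.

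The set $\sG$ is local. For two seeds this follows from \eqref{speed}, and for a seed and a probe it holds by definition. For two probes, the relation $O[\bc,\nu,T]\perp O[\bc',\nu',T']+x$ implies
\[
 |\bc-\bc'-\bx|>|x^0|+T+T'-|T\nu-T'\nu'|\ge|x^0|+20,
\]
so \eqref{speed} applies again.

Let $f$ be as in (iii), and let $T\ge\max(T_0,121/\eps)$. For points satisfying \eqref{margin}, the vector $\bz=\by'-\by+\bc$ has length at most $11$, so
\[
 |T\nu+\bz|\le T+\nu\cdot\bz+\frac{|\bz|^2}{2T}\le T+R'.
\]
If $O_{R'}+x\perp O[\bc,\nu,T]$, then $|\bc+T\nu-\bx|>T+R'+|x^0|$, and therefore $|\by-\by'-\bx|>|x^0|$. Thus $(f,O[\bc,\nu,T])$ is a probe. Since $\nu\cdot\bc>R$, we have $O[\bc,\nu,T]\perp O_R$. So $f$ is orthogonal to $\sG^\perp(O_R)$.

If $|\by_0|>2R$, there are $\nu\in D$ and $0<\eps\le1$ with $\nu\cdot\by_0>R+2\eps$. The hypothesis of (iii) then holds with $\bc=\by_0-2\eps\nu$ for every $f$ supported within distance $\eps$ of $\by_0$. Hence the vectors of $\sG^\perp(O_R)$ are supported in $\overline{B_{2R}}$. Every double cone lies in some $O_R$, so Lemma~\ref{zorn} applies and yields $K$.
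\end{proof}

\section{A Field System in Which the Equivalence Fails}

We first build a net of a single mass $m$ which is non-trivial at the scale $\delta$, and for which $Q(O_1)$ almost commutes with $P_+$. Constants denoted by $c$ depend only on $n$.

\begin{Proposition}\label{block}
Let $0<\delta<1/10$ and $m\delta\ge2$, and suppose that $\eta=m^{3s}e^{-m\delta/8}$ is smaller than a suitable constant depending only on $n$. There is a self-dual net $K$ on a Dirac space of mass $m$ such that $K(O_{3\delta})$ contains the subspace $L^2(B_\delta,\mathbb M)$ of one component, and
\[
 \|[Q(O_1),P_+]\|_2\le c\sqrt\eta+4\delta .
\]
\end{Proposition}
\begin{proof}
With $D$ as in \eqref{D}, let
\[
 \Pi=\{\by:\nu\cdot\by\le1-2\delta\text{ for all }\nu\in D\}\subset\overline{B_{1-\delta}},
 \qquad\cC=B_1\setminus\Pi .
\]
We write $1_\Pi$ both for the indicator function and for the corresponding projection. Lemma~\ref{split} gives a projection $Q=1_\Pi+Q_\cC$ on $\fh_m$, with $Q_\cC$ acting in $L^2(\cC,\mathbb M)$, such that $\|[Q,P_+]\|_2\le c\sqrt\eta$. Let $\|\cdot\|_-$ be the norm of the Sobolev space $H^{-2s}$. Lemma~\ref{smooth} gives an orthonormal family $\chi_i\in C_c^\infty(\cC,\mathbb M)$ with $\sum_i\|\chi_i\|_-<\infty$. The projection onto its closed span is within $\delta$ of $Q_\cC$ in Hilbert--Schmidt norm. For a small $\tau>0$ put $t_i=\tau\|\chi_i\|_-^{1/2}$. Then
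\begin{equation}\label{weights}
 \sum_it_i^2<\infty,\qquad\sum_it_i^{-2}\|\chi_i\|_-^2<\infty .
\end{equation}

Let $\fk$ have one component labelled $0$ and further components labelled $(i,j)$, $j\ge1$, all equal to $\fh_m$. Let $I_j=[0,2^{-j}/s]^s\subset\overline{B_{2^{-j}}}$. Define $\xi_i\in\fk$ to have the entry $\chi_i$ in component $0$, the entry $t_i1_{I_j}$ (times the unit matrix) in each component $(i,j)$, and no other entries. The extra components serve to detect the coefficient of $\chi_i$ and to exclude its translates. As seeds we take
\begin{itemize}
\item[(a)] $(f',O_{3\delta})$ for $f'\in L^2(B_\delta,\mathbb M)$ in component $0$;
\item[(b)] $(f',O_1)$ for $f'\in L^2(\Pi,\mathbb M)$ in component $0$;
\item[(c)] $(\xi_i,O_1)$ for all $i$.
\end{itemize}
Let $K$ be the net given by Lemma~\ref{test}. We claim that
\begin{equation}\label{exact}
 K(O_1)=L^2(\Pi,\mathbb M)\oplus\overline{\operatorname{span}}\{\xi_i\}.
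\end{equation}
This will prove the proposition. Indeed, the $\xi_i$ are mutually orthogonal and $\sum_i\|\xi_i-\chi_i\|^2\le c\sum_it_i^2$, so \eqref{exact} gives $\|Q(O_1)-Q\|_2\le2\delta$ for small $\tau$.

The inclusion $\supset$ in \eqref{exact} holds by construction. Let $\zeta\in K(O_1)$, with components $\zeta_0$ and $\zeta_{ij}$. It is supported in $\overline{B_2}$. In the following steps we apply Lemma~\ref{test}(iii) with $R=1$, with $\bc=(1+\eps)\nu$ for small $\eps>0$, and with vectors $f$ supported in $B_5$. The letter $\varphi$ stands for an element of $C_c^\infty(B_4,\mathbb M)$.

\smallskip
{\it Step 1: supports.} Let $f$ equal $\varphi$ in component $(i,j)$ and zero elsewhere, where $\supp\varphi\subset\{\nu\cdot\by>2^{-j}\}$. The only seed with an entry in this component is $\xi_i$, and \eqref{margin} holds for small $\eps$. So $\ip{\varphi}{\zeta_{ij}}=0$. By \eqref{D}, $\zeta_{ij}$ is supported in $\overline{B_{2^{1-j}}}$.

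\smallskip
{\it Step 2: the extra components.} All translates of all seeds satisfy the linear relations
\begin{equation}\label{relations}
 \zeta_{ij}=\sum_{\be}\zeta_{i,j+1}(\,\cdot-\be),\qquad
 h(\bp)\hat\zeta_{ij}(\bp)=\hat\zeta_{ij}(\bp)h(\bp),
\end{equation}
where $\be$ runs over the vertices of $I_{j+1}$. Testing either relation against $\varphi$ amounts to taking the scalar product with a vector $f$ supported in $B_5$. This $f$ is orthogonal to all translates of all seeds, hence to $\zeta$. So our vector $\zeta$ satisfies \eqref{relations} as well.

Iterating the first relation, we find for $l>j$ that $\zeta_{ij}$ is the sum of the translates of $\zeta_{il}$ by the lower corners of the cubes of side $2^{-l}/s$ that tile $I_j$. We combine this with Step~1 and let $l\to\infty$. It follows that $\zeta_{ij}$ vanishes outside $I_j$. It also follows that, on compact subsets of the interior of $I_j$, the function $\zeta_{ij}$ is invariant under arbitrarily small shifts along each axis. Hence $\zeta_{ij}=g_{ij}1_{I_j}$ with a constant matrix $g_{ij}$. By the first relation, $g_{ij}$ does not depend on $j$. By the second, it commutes with all $\gamma_a$ and is a scalar. Thus
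\[
 \zeta_{ij}=d_it_i1_{I_j},\qquad d_i\in\bC,\qquad\sum_i|d_it_i|^2<\infty .
\]
By \eqref{weights}, the series $\sum_id_i\chi_i$ converges in $H^{-2s}$.

\smallskip
{\it Step 3: the component $0$.} For fixed $j$ define $f\in\fk$ by
\[
 \ip{f}{\zeta'}=\ip{\varphi}{1_{I_j}*\zeta'_0}-\sum_it_i^{-1}\ip{\varphi}{\zeta'_{ij}*\chi_i},
 \qquad\zeta'\in\fk,
\]
where the convolution uses the matrix product. The component $(i,j)$ of $f$ has norm at most $C_\varphi t_i^{-1}\|\chi_i\|_-$. So $f$ is indeed a vector of $\fk$ by \eqref{weights}, and it is supported in $B_5$. Since $u(x)$ acts by left multiplication and $\hat\chi_i$ by right multiplication, $f$ is orthogonal to all translates of all $\xi_i$.

Suppose that $\supp\varphi\subset\{\nu\cdot\by>1-2\delta\}$. The component $0$ of $f$ is supported within $2^{-j}$ of $\supp\varphi$. The seeds (a) and (b) are supported in $\{\nu\cdot\by'\le R'-2\delta\}$. Hence \eqref{margin} holds for these seeds when $j$ is large and $\eps$ is small. So $\ip{f}{\zeta}=0$, which reads
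\[
 \Big\langle\varphi,\ 1_{I_j}*\Big(\zeta_0-\sum_id_i\chi_i\Big)\Big\rangle=0 .
\]
Divide by the volume of $I_j$ and let $j\to\infty$. As $\nu\in D$ is arbitrary, we obtain $\zeta_0=\sum_id_i\chi_i$ as distributions on $\bR^s\setminus\Pi$. Each $\chi_i$ is a test function on this open set, so $d_i=\ip{\chi_i}{\zeta_0}$ and $\sum_i|d_i|^2<\infty$. Therefore $\sum_id_i\xi_i$ converges in $\fk$, and $\zeta-\sum_id_i\xi_i$ lies in the subspace $L^2(\Pi,\mathbb M)$ of component $0$. This proves \eqref{exact}.
\end{proof}

\begin{Theorem}\label{counter}
For every $n\ge3$ there is a QFSGS with gauge group $\mathbb Z_2$ and a mass gap which has the following properties.
\begin{itemize}
\item[\rm(i)] All local field algebras $\cF(O)$ are factors.
\item[\rm(ii)] The non-trivial charge satisfies $E_v(\la)\le c\,\la^{-1}\log\la^{-1}$ for all small $\la$. In particular $\varkappa_v<\infty$.
\item[\rm(iii)] $\cF(O_1)$ is of type~I, and $\cI(\mathrm{id},\mathrm{id})_{O_1}\ne\cI(\mathrm{id},\mathrm{id})$.
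\end{itemize}
\end{Theorem}
\begin{proof}
Let $\delta_q=2^{-q}$ and $m_q=24sq2^q$. The corresponding numbers $\eta_q=(24sq)^{3s}(2/e)^{3sq}$ are summable. So Prop.~\ref{block} applies for all $q\ge q_0$, and we let $K$ be the direct sum of the resulting nets. Every double cone contains a translate of some $O_{3\delta_q}$, so $K(O)\ne0$. Moreover,
\[
 \|[Q(O_1),P_+]\|_2^2\le\sum_{q\ge q_0}(c\sqrt{\eta_q}+4\delta_q)^2<\infty .
\]
By Prop.~\ref{quant} we obtain a QFSGS satisfying (i) in which $\cF(O_1)$ is of type~I.

The non-trivial gauge automorphism is therefore implemented on $\cF(O_1)$ by a unitary $T\in\cF(O_1)$. It is not a scalar, because $\cF(O_1)$ contains non-zero odd operators. It is fixed by $\operatorname{Ad}T$, so it lies in $\cA(O_1)$, and it commutes with $\cA(O_1)$. Thus $T\in\cI(\mathrm{id},\mathrm{id})_{O_1}$. On the other hand $\cI(\mathrm{id},\mathrm{id})=\bC1$ by irreducibility. This proves (iii).

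Given a small $\la$, choose $q$ with $3\delta_q\le\la<6\delta_q$. In the $q$-th summand take a unit vector $f\in C_c^\infty(B_{\delta_q},\mathbb M)$ with $\|\nabla f\|\le c/\delta_q$. The multiplet $b=\Psi(f)+\Psi(f)^*$ lies in $\cF(O_\la)$, and
\begin{equation}\label{mean}
 \|H^{1/2}b\Om\|^2=\ip{f}{|h|f}\le m_q+c/\delta_q .
\end{equation}
This gives (ii).
\end{proof}

The same method shows that Thm.~\ref{main} covers theories to which the criterion of \cite{DMV} does not apply.

\begin{Proposition}\label{strict}
For every $n\ge3$ there is a QFSGS with gauge group $\mathbb Z_2$ and factorial local field algebras whose non-trivial charge has $\varkappa_v=0$ but is not preserved in any scaling limit.
\end{Proposition}
\begin{proof}
For $q\ge4$ let $\delta_q=2^{-q}$ and $m_q=\sqrt q\,2^q$. Apply Lemma~\ref{test} to the single component $\fh_{m_q}$, with $\delta=\delta_q$ and with only the seeds (a). Call the resulting net $K_q$. Prop.~\ref{quant} applies to $\bigoplus_qK_q$. By \eqref{mean} we have $\la E_v(\la)=O(\sqrt{\log\la^{-1}})$, so $\varkappa_v=0$.

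Next, $K_q(O_\la)=0$ for $\la<2\delta_q$. To see this, let $\by_0\in\bR^s$. Choose $\nu\in D$ with $\nu\cdot\by_0\ge0$ and $\eps>0$ with $2\delta_q-2\eps>\la$. Lemma~\ref{test}(iii) then applies, with $R=\la$ and $\bc=\by_0+(2\delta_q-2\eps)\nu$, to every $f$ supported within $\eps$ of $\by_0$.

Consequently, for odd $F\in\cF(O_\la)$, the vector $F\Om$ is orthogonal to $\Om$ and involves only particles of masses $m_q$ with $2\delta_q\le\la$. The infimum of $\la m_q$ over these $q$ tends to infinity as $\la\to0$. Hence $w_v(\la)\to0$, and by Lemma~\ref{compare}(ii) the charge is not preserved.
\end{proof}

\section*{Concluding Remarks}

For field systems with factorial local algebras, local and global intertwiners agree whenever the charges can be created with energy $o(\la^{-1}\log\la^{-1})$. They need not agree if the energy is only $O(\la^{-1}\log\la^{-1})$. The logarithm has the same origin in both halves of the argument. A charge of energy $E$ in a cell of size $\la$ produces correlations across the boundary of $O$ that are exponentially small in $\la E$, whereas the number of cells along the boundary grows like a power of $\la^{-1}$.

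We have not determined the critical value of the damping exponent. Our results place it between $\varkappa_0$ and a finite constant depending on $n$. The example of Thm.~\ref{counter} satisfies all the axioms under which \cite[Cor.~6.2]{DMV} is stated, but we make no claim that it is Lorentz covariant or additive. Whether one of these further properties makes a hypothesis on the energy unnecessary remains open.

\appendix
\section{Two approximation lemmas for projections}

The first lemma is a quantitative one-particle version of the split property of the Dirac field, cf.\ \cite{Su,DL}. Its proof uses the Powers--St{\o}rmer inequality \cite{PS}, which states that $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ for positive operators $A,B$.

\begin{Lemma}\label{split}
Let $\Pi\subset\overline{B_{1-\delta}}$ be closed, where $0<\delta<1/10$, and let $m\delta\ge2$. If $\eta=m^{3s}e^{-m\delta/8}$ is smaller than a constant depending only on $n$, then there is a projection $Q$ on $\fh_m$ with $1_\Pi\le Q\le1_{B_1}$ and $\|[Q,P_+]\|_2\le c\sqrt\eta$.
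\end{Lemma}
\begin{proof}
Let $E_1=1_\Pi$ and $E_2=1-1_{B_1}$. We first show that
\begin{equation}\label{trace}
 \|E_1P_+E_2\|_1\le c\,\eta .
\end{equation}
We have $P_+=\frac12+\frac12h(m^2-\Delta)^{-1/2}$. Off the diagonal its kernel is $m^s\Gamma(m(\by-\by'))$, where $\Gamma$ is a fixed combination of a Bessel kernel and its first derivatives. Each derivative of $\Gamma(\bz)$ is $O(e^{-|\bz|/2})$ for $|\bz|\ge1$. Choose a smooth cutoff $\vartheta$ equal to $1$ on $B_{1-\delta}$ and supported in $B_{1-\delta/2}$, whose derivatives of order $r\le2s$ are bounded by $c\delta^{-r}$. Then
\[
 E_1P_+E_2=\big[E_1(1-\Delta)^{-s}\big]\big[(1-\Delta)^s\vartheta P_+E_2\big].
\]
The first factor has Hilbert--Schmidt norm at most $c$. The kernel of the second is supported where $|\by|\le1$ and $|\by-\by'|\ge\delta/2$, and it is bounded by $c\,m^{3s}e^{-m|\by-\by'|/2}$. So its Hilbert--Schmidt norm is at most $c\eta$, and \eqref{trace} follows.

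Let $\iota$ be the inclusion of $\mathcal L=(E_1+E_2)\fh_m$ into $\fh_m$. The maps $P_\pm\iota$ are injective. Indeed, suppose that $f\in\mathcal L$ lies in the range of $P_+$ or of $P_-$, and let $\varphi$ be a test function supported in $B_1\setminus\Pi$. The function $\ip{\varphi}{u(x)f}$ vanishes near $x=0$ by \eqref{speed}, and its Fourier transform is supported in a light cone. So it vanishes identically. The translates of such $\varphi$ are total, whence $f=0$.

Put $A_\pm=\iota^*P_\pm\iota$ and $B_\pm=E_1A_\pm E_1+E_2A_\pm E_2$. The polar decompositions $P_\pm\iota=Z_\pm A_\pm^{1/2}$ define isometries $Z_\pm:\mathcal L\to P_\pm\fh_m$. Since $B_++B_-=1$, the operator
\[
 J=Z_+B_+^{1/2}+Z_-B_-^{1/2}
\]
is an isometry. By \eqref{trace} and the Powers--St{\o}rmer inequality, $\|J-\iota\|_2\le c\sqrt\eta$. The projection $Q_0=Z_+E_1Z_+^*+Z_-E_1Z_-^*$ commutes with $P_+$ and satisfies $Q_0J=JE_1$.

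For small $\eta$ the projections $p=JJ^*$ and $p'=\iota\iota^*$ satisfy $\|p-p'\|_2\le c\sqrt\eta\le1/2$. The operator
\[
 U_0=\big(1+(2p'-1)(p-p')\big)\big(1-(p-p')^2\big)^{-1/2}
\]
is the usual unitary with $U_0p=p'U_0$, and $\|U_0-1\|_2\le c\sqrt\eta$. Hence $U=\iota J^*+U_0(1-p)$ is unitary, with $UJ=\iota$ and $\|U-1\|_2\le c\sqrt\eta$. The projection $Q=UQ_0U^*$ satisfies $Q\iota=\iota E_1$, that is, $E_1\le Q\le1-E_2$. Finally, $\|[Q,P_+]\|_2\le2\|Q-Q_0\|_2\le4\|U-1\|_2$.
\end{proof}

\begin{Lemma}\label{smooth}
Let $\cC\subset\bR^s$ be bounded and open, let $Q_\cC$ be a projection on $L^2(\cC,\mathbb M)$, and let $\eps>0$. There is an at most countable orthonormal family $\chi_i\in C_c^\infty(\cC,\mathbb M)$ with $\sum_i\|\chi_i\|_{H^{-2s}}<\infty$, such that the projection $Q'$ onto its closed span satisfies $\|Q'-Q_\cC\|_2\le\eps$.
\end{Lemma}
\begin{proof}
Approximate an orthonormal basis of the range of $Q_\cC$ by test functions, with a sufficiently small sum of squared errors. Let $\mathcal N_0$ be the linear span of these test functions, $\mathcal N$ its closure, and $Q'$ the projection onto $\mathcal N$. Then $\|Q'-Q_\cC\|_2\le\eps$. If $\mathcal N$ is finite dimensional we are done, so assume that it is not.

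Since $\cC$ is bounded, the embedding of $\mathcal N$ into $H^{-2s}(\bR^s,\mathbb M)$ has singular values $O(i^{-2})$. Starting from $\mathcal V_0=0$, define $\mathcal V_l\subset\mathcal N_0$ by adjoining to $\mathcal V_{l-1}$ approximations, to within $8^{-l}$, of the first $2^l$ singular vectors. Then $\dim\mathcal V_l\le2^{l+1}$. A unit vector of $\mathcal N$ orthogonal to $\mathcal V_l$ has $H^{-2s}$ norm at most $C4^{-l}$, with $C$ independent of $l$. In particular $\bigcup_l\mathcal V_l$ is dense in $\mathcal N$. Let the $\chi_i$ run through orthonormal bases of the spaces $\mathcal V_{l+1}\ominus\mathcal V_l$. Then $\sum_i\|\chi_i\|_{H^{-2s}}\le C\sum_l2^{l+2}4^{-l}<\infty$.
\end{proof}

\end{document}
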